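# Finite-size scaling of momentum-space entanglement with long-range correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove scaling laws for the momentum-space entanglement entropy $S$ of free fermions in a single sample of linear size $L$, with on-site disorder of spectral density $1/|k|^\alpha$. In $D=1$, $S$ equals $L^{2-\alpha}$ up to logarithms for most Fermi energies in an explicit interval, and it diverges in the rest of the band. Its vanishing therefore fixes both the threshold $\alpha=2$ and the mobility edges. In every dimension the entropy per site stays positive for $\alpha<D$ and tends to zero for $\alpha\ge D$. In $D=2$, where numerical work found no signal, we obtain $S=L^{4/\alpha+o(1)}$ for $3\le\alpha\le4$, $S=L^{1+o(1)}$ for $\alpha\ge4$, and subextensive power-law bounds for $2<\alpha<3$. An inequality valid for every potential turns these results into lower bounds on the localization length.

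## I. Introduction

Uncorrelated disorder localizes non-interacting electrons in one dimension and is expected to do so in two [1,2]. Spatial correlations can change this. For a chain with spectral density $1/|k|^\alpha$, de Moura and Lyra found a band of extended states when $\alpha>2$ [3]. Scaling arguments and numerical work later indicated a localization length proportional to $L^{\alpha-1}$ for $\alpha>1$ [4,5]. They also showed that the extended band depends on the range of the potential and varies between samples [6,7]. Extended states have been reported for the square-lattice model as well [8].

Mondragon-Shem, Khan and Hughes proposed to detect extended states through the entanglement between right and left movers in a single sample [9]. Andrade, Steudtner and Vojta tested this proposal numerically [10]. For the chain of Ref. [3] they saw a clear suppression of entanglement, but could not locate the transition precisely, and they argued that the full Fermi sea cannot resolve a mobility edge sharply. For a ladder and for $D=2$ they found no signal. Further studies treated quasiperiodic chains, interactions and quenches [11–13]. To our knowledge, the size dependence of this entropy has not been derived for the long-range models.

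Here we derive it, and show that finite-size scaling makes the method sharp in $D=1$ and informative in $D\ge2$. The state and the momentum cut are those of Ref. [10]. We borrow the comparison of entropy with number fluctuations [14] and the observation that rough Fermi seas can have anomalous entropy exponents [14,15]. We also follow Ref. [16] in controlling weak disorder by matrix concentration.

Section II defines the model and relates entanglement to the localization length. Sections III, IV and V treat the chain, the ladder and $D\ge2$. Section VI discusses the results and their limits.

## II. Disordered Hamiltonian and entanglement

Consider $H=K+V$ on a periodic lattice with $N=L^D$ sites and $L$ even. The hopping $K$ has dispersion $\varepsilon(k)=-2\sum_j\cos k_j$. We write $e_k$ for normalized plane waves and $\delta_x$ for site states.

Let $P$ project on the eigenstates with energy at most the Fermi energy $E$, and let $Q$ project on the momenta $0<k_1\le\pi$. Set $P^\perp=1-P$ and $Q^\perp=1-Q$. The Hilbert–Schmidt norm is $\|\cdot\|_2$, and $\|\cdot\|$ is the vector or operator norm.

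### A. Entropy and number fluctuations

The entanglement spectrum consists of the $N/2$ eigenvalues $\zeta_i$ of $QPQ$ on the range of $Q$. The entropy and the variance of the number of right movers are

$$S=-\sum_i[\zeta_i\ln\zeta_i+(1-\zeta_i)\ln(1-\zeta_i)],$$

$$F=\sum_i\zeta_i(1-\zeta_i)=\|Q^\perp PQ\|_2^2=\|P^\perp QP\|_2^2=\tfrac12\|[P,Q]\|_2^2 .$$

With $y=\zeta(1-\zeta)$, each term of $S$ lies between $4y\ln2$ and $2y\ln(e/2y)$. By concavity,

$$4F\ln2\le S\le 2F\ln(eN/4F).\tag{1}$$

It is therefore enough to estimate $F$.

### B. Entanglement and the localization length

Define

$$\Lambda=\frac1{2N}\sum_{x,y}|P_{xy}|^2\Big[\frac L\pi\sin\frac{\pi(x_1-y_1)}L\Big]^2 .$$

This is a finite-size form of the squared Resta–Sorella localization length [17], multiplied by the density. It is bounded when $P_{xy}$ decays exponentially, and it is of order $L$ in a clean metal. Let $\Delta$ be the mean of $\langle e_k,Pe_k\rangle$ over the plane $k_1=0$, minus its mean over the plane $k_1=\pi$.

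**Theorem 1.** *For every potential and every $D$, $L$ and $E$ with $\Delta\neq0$,*

$$4\pi^2\Lambda\ \ge\ \frac{\Delta^2}{S/(N\ln2)+2|\Delta|/L}.\tag{2}$$

*Proof.* Let $Z=e^{2\pi ix_1/L}$ and $P'=ZPZ^*$. Then

$$\tau:=\operatorname{Tr}P(1-P')=\operatorname{Tr}P'P^\perp=4\pi^2N\Lambda/L^2 .$$

Since $Z$ shifts $k_1$ by one step, $d:=|\operatorname{Tr}Q(P'-P)|=L^{D-1}|\Delta|$. Decompose

$$\operatorname{Tr}Q(P'-P)=\operatorname{Tr}QP^\perp P'P^\perp-\operatorname{Tr}Q(P-PP'P)+2\operatorname{Re}\operatorname{Tr}(P^\perp P'P)(PQP^\perp).$$

The first two traces lie in $[0,\tau]$, and the third has modulus at most $\sqrt{\tau F}$. Hence $d\le\tau+2\sqrt{\tau F}$, which gives

$$\tau\ge\big(\sqrt{F+d}-\sqrt F\big)^2\ge\frac{d^2}{4F+2d}.\tag{3}$$

Now apply Eq. (1). ∎

This is an uncertainty relation between the twist $Z$ and the number of right movers. A different one, between the twist and the translation operator, is discussed in Ref. [18].

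### C. The correlated potential

We take

$$V(x)=C_L\sum_{n\in\{1,\dots,L/2\}^D}|n|^{-\alpha/2}\prod_{j=1}^D\cos\Big(\frac{2\pi n_jx_j}L+\varphi_{nj}\Big).\tag{4}$$

The phases are independent and uniform. One infinite family of phases defines a sample for all $L$. The constant $C_L$ fixes $\mathbb E V(x)^2=\sigma^2$, where $\sigma>0$ is arbitrary; Ref. [10] uses $\sigma=1$.

For the rest of this section let $\alpha>D$, so that $C_L$ has a positive limit. Put

$$\gamma=(\alpha-D)/2,\qquad a_p=(pL)^{-\gamma}.$$

We write $a\lesssim b$ for $a\le C(\ln L)^m b$, where $m$ is fixed and $C$ may depend on the sample. We write $a\asymp b$ for equality up to constant factors. A quantity is *negligible* if it decays faster than every power of $L$.

Regard the terms of Eq. (4) with $M\le|n|<2M$, for dyadic $M$, as a trigonometric polynomial in $x/L$. Almost surely its supremum is at most $CM^{-\gamma}\sqrt{\ln 2M}$ for all $M$ and $L$. This is the Salem–Zygmund bound [19]. It follows from Hoeffding's inequality on a grid of $O(M^D)$ points, a union bound over the $O(M)$ truncations, and the Borel–Cantelli lemma.

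Summing over $M$, and using Bernstein's inequality for derivatives, gives three facts.

* **(V1)** $V(x)-U(x/L)\to0$ uniformly. The profile $U$ is continuous on the unit torus, is not identically zero, and has zero mean on each line parallel to an axis.
* **(V2)** The blocks with wave numbers above $p$ sum to a potential of size $\lesssim a_p$. If $\gamma<1$, the remaining potential has nearest-neighbor differences $\lesssim pa_p$.
* **(V3)** If $\gamma<1$, then $|V(x)-V(y)|\lesssim(|x-y|/L)^\gamma$.

We also need concentration. Any partial sum $W$ of Eq. (4) is linear in the independent unit vectors $z_n=\bigotimes_j(\cos\varphi_{nj},\sin\varphi_{nj})$. Let $\mathcal T$ be a linear map into a Hilbert space, and let $b$ bound the norm of the map $(z_n)\mapsto\mathcal TW$. By Talagrand's inequality for convex Lipschitz functions [20], $\|\mathcal TW\|$ deviates from its median by $tb$ or more with probability at most $4e^{-t^2/16}$. Thus, except with negligible probability,

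$$\|\mathcal TW\|=(\mathbb E\|\mathcal TW\|^2)^{1/2}+O(b\ln L).\tag{5}$$

### D. Correlation matrix near the cut

**Lemma.** *Let $\alpha>D$. Almost surely $S/L^{D-1}\to\infty$ in the following cases.*

1. *$D=1$ and $E+2$ or $E-2$ lies in $(\min U,\max U)$, apart from countably many $E$.*
2. *$D\ge2$ and $|E|<2D$.*

*Proof.* Let lattice momenta $k$ converge to $k_0$. Identify $e_{k+2\pi m/L}$ with $e^{2\pi im\cdot y}$ on the unit torus. By (V1), the uniformly bounded operators $H$ converge strongly to multiplication by $\varepsilon(k_0)+U(y)$.

Their spectral projections therefore converge strongly, unless $\{U=E-\varepsilon(k_0)\}$ has positive measure. That happens for at most countably many levels. With $\chi$ the indicator of $\{\varepsilon(k_0)+U<E\}$, we obtain

$$\langle e_{k+2\pi m/L},Pe_k\rangle\to\hat\chi(m).\tag{6}$$

Take $k_0=(0,k_\perp)$ or $(\pi,k_\perp)$. For each $k_\perp$, exactly $|m_1|$ pairs of momenta separated by $2\pi m/L$ straddle this cut. Fatou's lemma gives

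$$\liminf\frac F{L^{D-1}}\ge\frac12\int\frac{dk_\perp}{(2\pi)^{D-1}}\sum_m|m_1||\hat\chi(m)|^2 .$$

The sum is proportional to $\int_0^\infty h(r)r^{-2}dr$, where $h(r)=\int|\chi(y+r\hat 1)-\chi(y)|dy$ and $\hat1$ is the first unit vector. The function $h$ is continuous and subadditive. Unless it vanishes identically, $h(r)\ge cr$ for small $r$, and the integral diverges.

It remains to check that $\chi$ depends on $y_1$. In case 1 this is the hypothesis. In case 2, (V1) shows that $U$ crosses every sufficiently small level along an open set of lines in direction $\hat1$. The values of $\varepsilon$ on the two cutting planes cover $[-2D,2D]$. Hence $E-\varepsilon(k_0)$ is such a level for a set of $k_\perp$ of positive measure. ∎

Setting $m=0$ in Eq. (6) also gives

$$\Delta\to\int\frac{dk_\perp}{(2\pi)^{D-1}}\Big|\Big\{y:\ \big|E+2\textstyle\sum_{j\ge2}\cos k_j-U(y)\big|<2\Big\}\Big|.\tag{7}$$

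For $D\ge2$ this limit is positive when $|E|<2D$.

## III. Long-range correlated disorder in $D=1$

Define the interval

$$J=(\max U-2,\ \min U+2).$$

It is nonempty exactly when the range of $U$ is shorter than 4, in agreement with Ref. [6].

**Theorem 2.** *Let $D=1$ and $\alpha>1$. The following hold almost surely.*

*(a) For each compact interval $I\subset J$ there are sets $I_L\subset I$, with $|I\setminus I_L|=O(1/\ln L)$, such that uniformly for $E\in I_L$*

$$S\lesssim L^{2-\alpha}\qquad\text{and}\qquad S/L^{2-\alpha}\to\infty .$$

*(b) $S\to\infty$ for all but countably many $E\in(\min U-2,\max U+2)\setminus J$.*

Apart from the exceptional energies, $S$ thus tends to zero if $\alpha>2$ and $E\in J$. It diverges in every other case with $E$ inside the band. Part (b) follows from the Lemma, and we now prove (a).

### A. The slowly varying part

Choose a compact interval $I'\subset J$ containing $I$ in its interior. It suffices to consider rational endpoints. Write $V=V_s+W$, where $V_s$ contains the modes $n<M_0$ for a dyadic $M_0\asymp L/\ln^2L$. The two parts are independent, and $V_s$ transfers momentum less than $q_0=2\pi M_0/L$.

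Set $\lambda=L^{-\gamma}$, so that $L\lambda^2=L^{2-\alpha}$. Then $\|W\|\lesssim\lambda$, and the amplitudes $b_n$ of $W$ obey

$$cL^{-\alpha}\le b_n^2\le CL^{-\alpha}\ln^{2\alpha}L .$$

By (V1) and (V2), neighboring values of $V_s$ differ by $o(1)$. There is also $c_0>0$ such that $|E'-V_s(x)|\le2-2c_0$ for all $E'\in I'$, all $x$ and large $L$.

Let $H_s=K+V_s$ have eigenpairs $(E_a,\psi_a)$ and Fermi projection $P_s$.

*Weight near the cut.* Let $\Pi$ project on $|k|\le\kappa_0$, where $\varepsilon(\kappa_0)=-2+c_0$. If $E_a\ge\min I'$, then $\Pi(E_a-H_s)\Pi\ge c_0\Pi$, and

$$\Pi\psi_a=[\Pi(E_a-H_s)\Pi]^{-1}\,\Pi V_s(1-\Pi)\psi_a .$$

The vector on which the inverse acts is supported within $q_0$ of $\pm\kappa_0$. Expand the inverse in a geometric series about a large constant. Each factor moves the momentum by at most $q_0$. The weight of $\psi_a$ in $|k|\le\kappa_0/2$ is therefore $O(e^{-c/q_0})$, which is negligible. Likewise, $\psi_a$ has negligible weight near $k=\pi$ if $E_a\le\max I'$.

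The commutator $[H_s,Q]=[V_s,Q]$ is a sum of two blocks, supported within $q_0$ of $0$ and of $\pi$. It follows that:

* **(C1)** $[H_s,Q]\psi_a$ is negligible for $E_a\in I'$.
* **(C2)** $\langle\psi_b,[H_s,Q]\psi_a\rangle$ is negligible for $E_a\le E<E_b$ with $E\in I$.

*Size of the eigenfunctions.* We claim that

$$|\psi_a(x)|^2\le C/L\qquad(E_a\in I').\tag{8}$$

By (C1), $\phi=Q\psi_a$ solves the eigenvalue equation with negligible error. Its current $j(x)=\operatorname{Im}\bar\phi(x)\phi(x+1)$ is therefore constant up to a negligible error. Since $\sum_x|j(x)|\le1$, we have $|j(x)|\le2/L$.

Suppose $L\max|\phi|^2\to\infty$ along some sequence. Center $\phi$ at a maximum and divide it by its value there. A subsequence converges pointwise to a nonzero bounded solution of the free equation at an energy in $(-2,2)$. This solution is $A_+e^{ikx}+A_-e^{-ikx}$ with $0<k<\pi$. Its current vanishes, so $|A_+|=|A_-|$.

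Each $\phi$ contains only momenta in $(0,\pi]$. Testing against a summable sequence whose Fourier transform vanishes on $[0,\pi]$, but not at $-k$, gives $A_-=0$. This is a contradiction. The same argument applies to $Q^\perp\psi_a$, which proves Eq. (8).

### B. Upper bound

By the Hardy–Littlewood maximal inequality, all $E$ outside a set of measure $O(1/\ln L)$ satisfy

$$\#\{a:|E_a-E|\le u\}\le uL\ln L\qquad\text{for all }u>0.\tag{9}$$

In particular, every $E_a$ is at distance at least $1/(L\ln L)$ from $E$. Dividing (C2) by $E_b-E_a$ shows that $[P_s,Q]$ is negligible. It remains to prove

$$\|P-P_s\|_2\lesssim\lambda\sqrt L.\tag{10}$$

Set $w=\lambda^2\ln^{2\alpha+5}L$ and $R=(|H_s-E|+w)^{-1/2}$. Equations (8) and (9) give $(R^2)_{xx}\le C\ln^2L$, since states outside $I'$ contribute $O(1)$ by completeness.

Condition on $V_s$. The matrices $X_n=b_nR\cos(q_nx+\varphi_n)R$, with $q_n=2\pi n/L$, are independent and centered, and they sum to $RWR$. They satisfy

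$$X_n^2\le\Sigma_n:=\tfrac12b_n^2\sum_\pm Re^{\pm iq_nx}R^2e^{\mp iq_nx}R .$$

Summing over all lattice momenta gives $\sum_qe^{iqx}R^2e^{-iqx}=L\operatorname{diag}(R^2)$. Hence $\Sigma=\sum_n\Sigma_n$ obeys

$$\|\Sigma\|\le C\lambda^2w^{-1}\ln^{2\alpha+2}L,\qquad\operatorname{Tr}\Sigma\lesssim L\lambda^2 .$$

The matrix Hoeffding inequality [21] states that $\Pr(\|\sum_nX_n\|\ge t)\le2Le^{-t^2/(8\|\Sigma\|)}$. The Hilbert–Schmidt norm of the sum has mean at most $(\operatorname{Tr}\Sigma)^{1/2}$ and bounded differences $2(\operatorname{Tr}\Sigma_n)^{1/2}$, so McDiarmid's inequality applies to it. Except with negligible probability,

$$\|RWR\|\le\|\Sigma\|^{1/2}\ln L\to0,\qquad\|RWR\|_2\le(\operatorname{Tr}\Sigma)^{1/2}\ln L\lesssim\lambda\sqrt L.\tag{11}$$

By Fubini, Markov and Borel–Cantelli, the energies at which these two concentration bounds fail almost surely have measure below $1/L$ for large $L$. Let $I_L$ be the set of $E\in I$ where Eqs. (9) and (11) hold.

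Let $G$ and $G_s$ be the resolvents of $H$ and $H_s$ at $E+iy$, with $|y|\ge w$. Write $G_s=R_y\Theta R_y$, where $\Theta$ is unitary and $R_y=|H_s-E-iy|^{-1/2}\le2^{1/4}R$. Then $G=R_y(\Theta^*+R_yWR_y)^{-1}R_y$. Equation (11) and the ordinary resolvent identity give

$$\|G-G_s\|_2\lesssim\lambda\sqrt L\,\min(|y|^{-1},y^{-2}).\tag{12}$$

For real $\xi$, with the integral taken symmetrically,

$$1_{\xi\le0}=\frac12-\frac1{2\pi}\int_{|y|>w}\frac{dy}{\xi-iy}+\rho(\xi),\qquad|\rho(\xi)|\le\frac w{|\xi-iw|}.$$

Apply this to $H-E$ and $H_s-E$ and subtract. By Eq. (12), the integral contributes $\lesssim\lambda\sqrt L$. At $y=w$, Eq. (9) gives $\|G_s\|_2^2\lesssim L/w$. The remainders therefore contribute at most $w(\|G\|_2+\|G_s\|_2)\lesssim\lambda\sqrt L$. This proves Eq. (10), and hence $S\lesssim L^{2-\alpha}$.

### C. Lower bound

Fix an integer $\nu$ and choose $\nu$ distinct small widths $u=4^{-j}$, independent of $L$. Cover $I$ by finitely many intervals shorter than all these widths. Let $E_0$ be the center, taken rational, of the interval containing $E\in I_L$.

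Fix a nonzero continuous function $0\le g\le1$ supported in $(1,2)$, and put

$$g_\pm=g\big(\pm(H_s-E_0)/u\big),\qquad A=g_-Q,\qquad B=Q^\perp g_+ .$$

The two energy windows lie in $I'$, on opposite sides of $E$.

The difference $X=P-P_s$ satisfies $[H_s,X]=-[W,P_s]-[W,X]$. Up to negligible errors, $AP_s=A$ and $P_sB=0$, and both $A$ and $B$ commute with $H_s$. Multiplying by $A$ on the left and $B$ on the right gives

$$\|AWB\|_2\le4u\|AXB\|_2+2\|W\|\|X\|_2+\text{negligible}.\tag{13}$$

By Eq. (10), the second term is $o(\lambda\sqrt L)$.

Now average $\|AWB\|_2^2$ over $W$. The momenta $|q|<q_0$ are absent from $W$, but for them $Ae^{iqx}B$ is negligible, because $Qe^{iqx}Q^\perp$ is supported near the cut. Up to a negligible error,

$$\mathbb E\|AWB\|_2^2\ge cL^{-\alpha}\sum_q\|Ae^{iqx}B\|_2^2=cL^{1-\alpha}\sum_x\|g_-Q\delta_x\|^2\|g_+Q^\perp\delta_x\|^2 .$$

Complex conjugation preserves $g_\pm$. It exchanges $Q$ and $Q^\perp$ except at $k=0,\pi$, where $g_\pm$ is negligible. The two norms on the right are therefore at least $\frac12\|g_\mp\delta_x\|$, up to negligible errors. Polynomial approximation and the slow variation of $V_s$ give, uniformly in $x$,

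$$\|g_\pm\delta_x\|^2=\int\frac{dk}{2\pi}\,g\Big(\pm\frac{\varepsilon(k)+V_s(x)-E_0}u\Big)^2+o(1)\ge cu .$$

Hence $\mathbb E\|AWB\|_2^2\ge cu^2L\lambda^2$, with $c$ independent of $u$. Equation (5), with $b\lesssim\lambda$, makes this an almost sure bound for large $L$. Equation (13) then gives $\|AXB\|_2^2\ge cL\lambda^2$.

The windows for different $u$ are disjoint, so these contributions sum to at most $\|QXQ^\perp\|_2^2$. This equals $F$ up to a negligible error. Thus $F\ge c\nu L^{2-\alpha}$ for large $L$. Since $\nu$ is arbitrary, Theorem 2 follows. ∎

For $E\in J$, Eq. (7) gives $\Delta\to1$. On $I_L$, Theorem 1 then yields $\Lambda\ge L^{\alpha-1-o(1)}$ for $1<\alpha\le2$, and the metallic behavior $\Lambda\ge cL$ for $\alpha>2$.

## IV. Short-range correlated ladders

The ladder studied in Ref. [10] decouples into a clean symmetric channel and a disordered antisymmetric channel [22]. For a cut in momentum alone, the entropies of the channels add and the clean one contributes zero. The entropy then carries no information about the extended states.

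A combined momentum and orbital cut, of the kind introduced in Ref. [11], removes this obstruction. Let $Q$ project on the right movers of the symmetric channel. Then $S=0$, and $d=1$ for $|E|<2$. Equation (3) holds for any projector $Q$, so $\tau\ge1$ and $\Lambda\ge L/(8\pi^2)$. This cut certifies the extended band despite the coexisting localized states.

## V. Long-range correlated disorder in $D\ge2$

**Theorem 3.**

*(a) Let $D\ge1$. For $0\le\alpha<D$ and every $E$, there is $c>0$ such that $S\ge cN$ with probability tending to one. For $\alpha\ge D$, $S/N\to0$ in measure as a function of $E$, for every sample.*

*(b) Let $D\ge2$ and $\alpha>D$. Put $\bar\gamma=\min(\gamma,1)$ and*

$$\theta_-=D-\frac{2\bar\gamma}{1+\bar\gamma},\qquad\theta_+=D-\frac{\bar\gamma\,\min(2,\frac32+\bar\gamma)}{1+\bar\gamma}.$$

*Almost surely, for every $\epsilon>0$,*

$$L^{\theta_--\epsilon}\le S\le L^{\theta_++\epsilon}$$

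*for all $E\in(-2D,2D)$ outside a set whose measure tends to zero. The two exponents coincide when $\alpha\ge D+1$.*

For the square lattice this gives:

| Range of $\alpha$ | Growth exponent of $S$ |
|---|---|
| $0\le\alpha<2$ | $2$ |
| $2<\alpha<3$ | between $4/\alpha$ and $2-(\alpha-2)(\alpha+1)/(2\alpha)$ |
| $3\le\alpha\le4$ | $4/\alpha$ |
| $\alpha\ge4$ | $1$, with $S/L\to\infty$ |

The upper bounds use a seminorm on matrices. In the eigenbasis of $H$, define

$$\|X\|_*^2:=\int dE\,\|[P,X]\|_2^2=\sum_{a,b}|X_{ab}|^2|E_a-E_b|=\frac1\pi\int_0^\infty\frac{dt}{t^2}\|[e^{-itH},X]\|_2^2 .\tag{14}$$

Then $\int F\,dE=\frac12\|Q\|_*^2$. The Cauchy–Schwarz inequality gives

$$\|X\|_*^2\le\|X\|_2\|[H,X]\|_2.\tag{15}$$

### A. Entropy per site

Let $\alpha<D$ and $y=x+\hat1$, so that $|Q_{xy}|=1/(L\sin(\pi/L))\ge1/\pi$. Call the bond $(x,y)$ *steep* if $V(x)\le E-b$ and $V(y)\ge E+b$, where $b=4\pi\sqrt{2D}$.

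Since $\|(H-V(x))\delta_x\|=\sqrt{2D}$, on a steep bond both $\|P^\perp\delta_x\|$ and $\|P\delta_y\|$ are at most $1/(4\pi)$. Hence $|[P,Q]_{xy}|\ge1/(2\pi)$. So $F$ is at least $1/(8\pi^2)$ times the number of steep bonds.

Here $C_L\to0$, so the Lindeberg central limit theorem applies to the values of $V$ at any fixed number of sites. The correlation coefficient across a bond converges to

$$\int_{[0,\pi]^D}|k|^{-\alpha}\cos k_1\,dk\Big/\int_{[0,\pi]^D}|k|^{-\alpha}dk\ \in(-1,1).$$

A bond is therefore steep with a positive limiting probability.

By Parseval's identity, the mean square of the covariance over all separations is $O(C_L^2)$. All but a vanishing fraction of pairs of bonds are thus asymptotically independent. Chebyshev's inequality shows that the fraction of steep bonds converges in probability to a positive number.

For $\alpha\ge D$, write $V(x)=\sum_q\hat V_qe^{iq\cdot x}$. Then

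$$\|[V,Q]\|_2^2=N\sum_q|\hat V_q|^2\frac{|q_1|}\pi\le CNC_L^2\sum_n\frac{|n|^{1-\alpha}}L=o(N).$$

Equations (15) and (1) complete part (a). ∎

### B. Upper bound on the exponent

A smooth dyadic partition of the interval $(\pi/L,\pi+\pi/L)$ writes $Q$ as a sum of $O(\ln L)$ functions $f(k_1)$. Each has a scale $\kappa\ge c/L$, support of length $O(\kappa)$, and derivatives $|f^{(j)}|\le C\kappa^{-j}$ for $j\le2$. It suffices to bound $\|f\|_*$ for each of them.

On a dyadic shell $|q|\asymp p$ we have

$$|\hat V_q|^2\le Ca_p^2(pL)^{-D},\qquad|f(k+q)-f(k)|\le C\min(1,p/\kappa).$$

Consequently $\|f\|_2^2\le CN\kappa$ and $\|[V,f]\|_2^2\lesssim N\kappa(\kappa L)^{-2\bar\gamma}$. Equation (15) gives

$$\|f\|_*^2\lesssim N\kappa(\kappa L)^{-\bar\gamma}.\tag{16}$$

For $\gamma\ge1$ this is $N/L$, as required.

For $\gamma<1$, define

$$\eta=L^{-\gamma/(1+\gamma)},$$

so that $a_\eta=\eta$. If $\kappa\le\eta$, Eq. (16) gives $\|f\|_*^2\lesssim N\eta^2$.

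For $\kappa>\eta$ we compare the dynamics with its Born approximation,

$$Y(u)=\int_0^ue^{isK}[V,f]e^{-isK}ds .$$

Differentiating $e^{isH}Y(t-s)e^{-isH}$ with respect to $s$ gives the exact identity

$$e^{itH}fe^{-itH}-f=iY(t)-\int_0^te^{isH}[V,Y(t-s)]e^{-isH}ds.\tag{17}$$

With $\omega=\varepsilon(k+q)-\varepsilon(k)$, the matrix elements of $Y$ are

$$Y(u)_{k+q,k}=\hat V_q\,[f(k)-f(k+q)]\int_0^ue^{is\omega}ds.\tag{18}$$

*The Born term.* Let $u\le1/\eta$ and fix all components except $k_2$ and $q_2$. Then $\omega$ is a constant plus $2\cos k_2-2\cos(k_2+q_2)$. The square-lattice density of states has only a logarithmic singularity. For $v\ge1/L$, the number of pairs $(k_2,q_2)$ with $|\omega|\le v$ is therefore $\lesssim L^2v$. It follows that

$$\sum_{k_2,q_2}\min(u,2/|\omega|)^2\lesssim L^2u .$$

We can use this estimate, or simply bound the time integral by $u$. Summing over the remaining components, the shell $p$ contributes to $\|Y(u)\|_2^2$ an amount

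$$\lesssim N\kappa\,a_p^2\min(1,p/\kappa)^2\,u\min(u,1/p).$$

This expression is at most $Nua_\kappa^2$ for $p\ge\kappa$, and at most $Nu\eta^3/\kappa$ for $p\le\eta$. In between it is at most $Nu\,pa_p^2/\kappa$, which is monotone in $p$. Hence

$$\|Y(u)\|_2^2\lesssim Nu\Gamma,\qquad\Gamma:=a_\kappa^2+\eta^3/\kappa\le2\eta^2.\tag{19}$$

*The correction.* By (V3), $|V(x)-V(y)|\lesssim\eta(1+\eta|x-y|)$. On the torus,

$$|x_j-y_j|\le\tfrac L4\,|e^{2\pi i(x_j-y_j)/L}-1| .$$

Multiplying the kernel of $Y$ by $e^{2\pi i(x_j-y_j)/L}-1$ takes a one-step difference of Eq. (18) in $k_j$.

The difference quotient of $f(k)-f(k+q)$ is $O(\kappa^{-1}\min(1,p/\kappa))$. That of the time integral is $O(u\min(u,1/|\omega|))$, since $u\le L$. The estimate leading to Eq. (19) therefore applies again, with an extra factor $C(\kappa^{-1}+u)\le C'/\eta$ in the norm. We obtain

$$\|[V,Y(u)]\|_2^2\lesssim\eta^2Nu\Gamma.\tag{20}$$

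*Integration over time.* Let $\Phi(t)=\|[e^{-itH},f]\|_2^2$. There are three ranges.

* For $t\le1$, we have $\Phi(t)\le t^2\|[V,f]\|_2^2\lesssim t^2N\Gamma$.
* For $1\le t\le1/\eta$, Eqs. (17), (19) and (20) give $\Phi(t)\lesssim tN\Gamma$.
* For $t\ge1/\eta$, subadditivity of $\sqrt\Phi$ and the bound $\Phi\le4\|f\|_2^2$ give $\Phi(t)\lesssim N\min(\kappa,t^2\eta\Gamma)$.

Inserting these into Eq. (14) yields

$$\|f\|_*^2\lesssim N\Gamma+N\sqrt{\kappa\eta\Gamma}\lesssim N\big(\eta^2+a_\kappa\sqrt{\kappa\eta}\big)\lesssim N\big(\eta^2+\eta^{3/2+\gamma}\big).$$

The last step holds because $a_\kappa\sqrt{\kappa\eta}$ is largest at $\kappa=\eta$ or at $\kappa\asymp1$. Thus $\int F\,dE\lesssim L^{\theta_+}$. Markov's inequality and Eq. (1) give the upper bound. ∎

### C. Lower bound on the exponent

For $\gamma\ge1$ the Lemma suffices, so let $\gamma<1$. We compare $Pe_k$ with $\chi_ke_k$, where $\chi_k(x)$ is the indicator of $\varepsilon(k)+V(x)\le E$.

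*Accuracy of the comparison.* Plancherel's theorem in the variable $E$ gives

$$\int dE\,\|(P-\chi_k)e_k\|^2=\frac1{2\pi}\int\frac{dt}{t^2}\big\|(e^{-itH}-e^{-it(\varepsilon(k)+V)})e_k\big\|^2 .$$

Split $V$ at wave number $\eta$, and call the slow part $V_s$. By (V2), removing the fast part from both evolutions costs $\lesssim\eta|t|$. The slow part has neighbor differences $\lesssim\eta^2$, so

$$\|(K-\varepsilon(k))e^{-isV_s}e_k\|=\|[K,e^{-isV_s}]e_k\|\lesssim|s|\eta^2 .$$

By Duhamel's formula, the norm in the time integral is $\lesssim\min(1,\eta|t|)$. Therefore

$$\int dE\,\|(P-\chi_k)e_k\|^2\lesssim\eta.\tag{21}$$

*Weight across the cut.* Fix a small $\epsilon>0$. Let $r=\lceil L^\epsilon/\eta\rceil$ and $r'=\lceil L^{2\epsilon}/\eta\rceil$. Let $\mathcal G$ be the set of momenta with $0<k_1\le1/r'$, so that $|\mathcal G|\asymp N/r'$. Define

$$h_k(r)=\frac1N\sum_x|\chi_k(x+r\hat1)-\chi_k(x)|=\sum_q4\sin^2(q_1r/2)\,|\hat\chi_k(q)|^2 .$$

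The terms with $|q_1|<1/r'$ sum to at most $C(r/r')^2h_k(r')$. Since $\chi_k$ is real, for $k\in\mathcal G$ we also have

$$\|Q^\perp\chi_ke_k\|^2\ge\frac12\sum_{|q_1|\ge1/r'}|\hat\chi_k(q)|^2 .$$

Combining these facts with $F\ge\sum_{k\in\mathcal G}\|Q^\perp Pe_k\|^2$ gives

$$F\ge\sum_{k\in\mathcal G}\Big[\tfrac1{16}h_k(r)-C(r/r')^2h_k(r')-\|(P-\chi_k)e_k\|^2\Big].\tag{22}$$

By (V3),

$$\int h_k(r')\,dE=\frac1N\sum_x|V(x+r'\hat1)-V(x)|\lesssim\eta L^{2\gamma\epsilon}.$$

Together with Eq. (21), this shows that both subtracted terms in Eq. (22) have energy integral $\lesssim\eta$.

*The main term.* Let $E$ range over a compact subset of $(-2D,0]$. Positive energies are treated in the same way at the plane $k_1=\pi$.

By (V1), $U$ takes all small positive values. For each $E$ there is then a rational cube $\Omega$ on which $E-U$ stays in a compact subset of $(-2D,2D-4)$. This interval is the interior of the range of $\varepsilon(0,k_\perp)$. Finitely many cubes suffice.

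An energy interval of length $v$ in such a compact subset contains $\varepsilon(k)$ for at least $c|\mathcal G|(v-C/L)$ momenta $k\in\mathcal G$. Apply this to the interval between $E-V(x)$ and $E-V(x+r\hat1)$. Then

$$\sum_{k\in\mathcal G}h_k(r)\ge c|\mathcal G|\Big[\frac1N\sum_{x/L\in\Omega}|V(x+r\hat1)-V(x)|-\frac CL\Big].\tag{23}$$

The modes with $|n|\asymp L/r$ give $\mathbb E|V(x+r\hat1)-V(x)|^2\ge c(r/L)^{2\gamma}$. Apply Eq. (5) to the vector of increments on $\Omega$. Since $\alpha>2$, orthogonality of the modes allows $b=C\sqrt N\,r/L$. This is smaller than $\sqrt N(r/L)^\gamma$ by a power of $L$. Almost surely, for large $L$,

$$\sum_{x/L\in\Omega}|V(x+r\hat1)-V(x)|^2\ge cN(r/L)^{2\gamma}.$$

By (V3), each increment is $\lesssim(r/L)^\gamma$. The bracket in Eq. (23) is therefore $\gtrsim(r/L)^\gamma\asymp\eta L^{\gamma\epsilon}$.

By Markov's inequality, the subtracted terms in Eq. (22) exceed half the main term only on an energy set of measure $\lesssim L^{-\gamma\epsilon}$. Elsewhere,

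$$F\gtrsim|\mathcal G|\eta\asymp N\eta^2L^{-2\epsilon}=L^{\theta_--2\epsilon}.$$

Since $\epsilon$ and the compact set of energies are arbitrary, Theorem 3 follows. ∎

Theorem 1 and Eq. (7) now give $\Lambda\ge L^{D-\theta_+-\epsilon}$ for most Fermi energies. In particular, the localization length of the two-dimensional Fermi sea diverges as a power of $L$ for every $\alpha>2$.

## VI. Analysis and discussion

### A. Mobility edges from the full Fermi sea

Reference [10] argued that the contribution of all occupied states prevents a sharp determination of mobility edges. Theorem 2 shows that, for this model, the obstruction disappears as $L\to\infty$. Inside $J$ the local Fermi points never reach the cut, and only backscattering by the fast modes generates entanglement. Outside $J$ they cross the cut, and the entropy diverges.

The exponent $2-\alpha$ matches the ratio of $L$ to the localization length proposed in Refs. [4,5]. At $E=0$ the entropy vanishes only if, in addition, $\max|U|<2$. A scan in $\alpha$ at that energy can therefore show a sample-dependent threshold above 2.

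### B. Entanglement at the cut

The absence of a signal in $D=2$ was attributed in Ref. [10] to an area-law contribution from the cut. For $\alpha>2$ the entropy in fact grows faster than the area law, but it remains subextensive. The quantity to extrapolate is $S/N$. It is positive below $\alpha=2$ and zero above, where Theorem 1 also certifies a diverging localization length. This threshold is close to the value $\alpha\approx2.2$ that Ref. [10] quotes from Ref. [8].

### C. Limits of the results

For $D\ge2$ and $D<\alpha<D+1$ our bounds do not meet. We expect $\theta_-$ to be the true exponent there, but have not proved it. The scaling laws exclude a set of Fermi energies of vanishing measure.

Theorem 1 works in one direction only. A positive entropy density does not by itself imply localization, and we make no claim about the eigenstates for $\alpha<D$.

## VII. Summary

The size dependence of momentum-space entanglement gives sharp information from one realization of long-range correlated disorder. In the chain, the entropy scales as $L^{2-\alpha}$, up to logarithms, between the edges $\max U-2$ and $\min U+2$, and it diverges in the rest of the band. In any dimension its density vanishes exactly when $\alpha\ge D$. For $D\ge2$ we determined its growth exponent for all $\alpha\ge D+1$, which is $\max(4/\alpha,1)$ on the square lattice. The uncertainty relation (2) converts the upper bounds on the entropy into lower bounds on the localization length.
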